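\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Val}{\textnormal{Vall\`es}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Torelli Theorems for Steiner Bundles via Finite Linear Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety of dimension $n\ge 1$, embedded in $\PP(V)=\PP^r$ by a very ample series $V\subseteq H^0(X,A)$. A second line bundle $B$ on $X$ gives a multiplication map
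\[
\mu: U_1\otimes V\lra U_0,\qquad U_1=H^0(X,B\otimes A^*),\quad U_0=H^0(X,B).
\]
This in turn defines a Steiner bundle $E=E_{|V|,B}$ on the dual projective space $|V|$:
\begin{equation}\label{Steiner}
0\lra U_1\otimes\OO_{|V|}(-1)\lra U_0\otimes\OO_{|V|}\lra E\lra 0 .
\end{equation}

The Torelli problem asks whether $X$ can be read off from $E$. Its model is the theorem of Dolgachev and Kapranov \cite{DK}, sharpened by Vall\`es \cite{Valles}, that a set of points in linear general position is determined by the logarithmic bundle of the dual arrangement unless the points lie on a rational normal curve. The bundles $E_{|V|,B}$ were studied by Arrondo \cite{Arrondo}, and Lazarsfeld and Sheridan \cite{LS} proved two Torelli theorems for them.

\begin{theoremalpha}[Lazarsfeld--Sheridan]\label{ThmA}
If $H^i(X,B\otimes A^{\otimes-(i+1)})=0$ for every $i>0$, then $E$ determines both the subvariety $X\subseteq\PP(V)$ and the line bundle $B$.
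\end{theoremalpha}

\begin{theoremalpha}[Lazarsfeld--Sheridan]\label{ThmB}
Suppose that the ground field is $\CC$, that $V=H^0(X,A)$, and that $X$ has codimension $c=r-n\ge2$.
\begin{itemize}
\item[$(i)$.] For $B=\OO_X(K_X+(n+1)A)$, the bundle $E$ determines $X$.
\item[$(ii)$.] Let $B=\OO_X(K_X+nA)$. Suppose that $\deg X\ge c+3$, and that either $n=1$ or $H^1(X,\OO_X)=0$. Then $E$ determines $X$, unless $X$ is contained in an $(n+1)$-fold of minimal degree.\footnote{When $n=1$ in (ii), the direct image of $B$ from the universal divisor is an extension of $\OO_{|V|}(-1)$ by the bundle $E$ of \eqref{Steiner}. Its global sections generate $E$, so the statement holds for that bundle as well.}
\end{itemize}
\end{theoremalpha}

The proof of Theorem \ref{ThmA} in \cite{LS} chases cohomology through two Koszul complexes, one of which is not exact. The theorem also follows from a result of \'Alvarez-C\'onsul and King \cite[Theorem 3.4]{AK}, who recover a regular sheaf from its multiplication map by applying Mumford's regularity theorem to the sheaf and to its syzygy sheaf. The proof of Theorem \ref{ThmB} in \cite{LS} needs much more: Green's duality theorem for Koszul cohomology, his $K_{p,1}$ theorem \cite{Green}, and a result of Ein on adjoint series \cite{Ein}.

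In this note we deduce both theorems from one elementary lemma, with no syzygies. As in \cite{Valles,LS}, we look for $X$ in the locus $\Val(E)\subseteq\PP(V)$ of unstable hyperplanes. The lemma says that if a linear space $\Lambda$ of codimension $n$ meets $X$ in a finite scheme $\Gamma$, then $\Val(E)\cap\Lambda$ can be computed on $\Gamma$. Theorem \ref{ThmA} follows at once (\S1), and the only cohomological tool is the long exact sequence.

The larger saving is in Theorem \ref{ThmB} (\S2). In case (ii), linear algebra shows that for general $\Lambda$ the set $\Val(E)\cap\Lambda$ is either $\Gamma$ or a rational normal curve. So the variety of minimal degree, which in \cite{LS} is supplied by the $K_{p,1}$ theorem, does not have to be constructed: \emph{it is a component of $\Val(E)$}. Besides Bertini's theorem, Serre duality and Kodaira vanishing, we quote only the general position theorem and the uniqueness of the rational normal curve through $c+3$ points of $\PP^c$. The Appendix notes that the theorem of Dolgachev--Kapranov is proved along the way.

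Several of the ingredients are borrowed. The sheaf $\cQ$ of \S1 is, up to a twist, the one used in \cite{AK}. The induction in Lemma \ref{Slice} is the familiar one from \cite[Lecture 14]{Mumford}, and passing to a finite section is also a step in Green's proof of the $K_{p,1}$ theorem. Lemma \ref{Points} is a form of the theorem of Dolgachev--Kapranov and Vall\`es. Our proof of it is a direct version of the matrix pencil argument of Faenzi, Matei and Vall\`es \cite{FMV}, and ends with the usual normal form of a $1$-generic matrix \cite[Lecture 9]{Harris}. What we add is the exact computation of the linear sections of $\Val(E)$, and its use in place of Koszul cohomology.

In \S1 the ground field is algebraically closed of any characteristic; afterwards it is $\CC$. Elements of $V$ are linear forms on $\PP(V)$, and $W_p\subseteq V$ is the hyperplane of forms vanishing at a point $p$. We write $F(m)=F\otimes A^{\otimes m}$ and $\omega_X=\OO_X(K_X)$, and we omit restriction signs inside cohomology groups. A variety of minimal degree is an irreducible non-degenerate variety whose degree exceeds its codimension by one.

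\numberwithin{equation}{section}

\section{Proof of Theorem \ref{ThmA}}

By \eqref{Steiner}, we have $H^0(E)=U_0$, and the kernel of the evaluation map of $E$ is $U_1\otimes\OO_{|V|}(-1)$. Thus $E$ determines $\mu$ up to isomorphisms of $U_0$ and $U_1$. It therefore determines the sheaf
\[
\cQ=\coker\big(U_1\otimes\cW\overset{\mu}{\lra}U_0\otimes\OO_{\PP(V)}\big),
\]
where $\cW\subseteq V\otimes\OO_{\PP(V)}$ is the subbundle with fibres $W_p$. The fibre of $\cQ$ at $p$ is
\[
\cQ(p)=H^0(X,B)\,\big/\,W_p\cdot H^0(X,B(-1)).
\]
We let $\Val(E)\subseteq\PP(V)$ be the support of $\cQ$, with its reduced structure. (This is the Vall\`es locus of \cite{LS}, since the dual of $\cQ(p)$ is the space of maps $E\to\OO_{|W_p|}$.)

Suppose that $s_1,\dots,s_n\in V$ cut out a finite subscheme $\Gamma\subseteq X$. Let $X_j\subseteq X$ be the zero scheme of $s_1,\dots,s_j$, so that $X_0=X$ and $X_n=\Gamma$. As $A$ is ample, $X_j$ has codimension $j$. As $X$ is smooth, $s_{j+1}$ is then a non-zero-divisor on $X_j$, and every vector bundle $F$ on $X$ gives exact sequences
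\begin{equation}\label{Restriction}
0\lra F(-1)|_{X_j}\xrightarrow{\ s_{j+1}\ }F|_{X_j}\lra F|_{X_{j+1}}\lra0 .
\end{equation}

\begin{lemma}\label{Slice}
Assume that
\begin{equation}\label{Van}
H^i(X,F(-i))=0\quad\text{for }\ 0<i<n .
\end{equation}
\begin{itemize}
\item[$(i)$.] The restriction $H^0(X,F)\to H^0(X_j,F)$ is surjective for $j\le n-1$. If $H^n(X,F(-n))=0$, it is surjective for $j=n$ too.
\item[$(ii)$.] Every section of $F(1)$ vanishing on $\Gamma$ lies in $\sum_j s_j\cdot H^0(X,F)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $m=n$ if $H^n(X,F(-n))=0$, and $m=n-1$ otherwise. The exact sequences
\[
H^i(X_j,F(-i))\lra H^i(X_{j+1},F(-i))\lra H^{i+1}(X_j,F(-i-1))
\]
show by induction on $j$ that $H^i(X_j,F(-i))=0$ for $0<i\le m-j$. The case $i=1$, together with \eqref{Restriction}, gives (i).

For (ii), suppose that $\sigma\in H^0(X,F(1))$ vanishes on $X_{j+1}$, where $j\le n-1$. Then $\sigma|_{X_j}=s_{j+1}\tau$ for some $\tau\in H^0(X_j,F)$. Extend $\tau$ to $X$ using (i). Now $\sigma-s_{j+1}\tau$ vanishes on $X_j$, and we repeat until we reach $X_0$.
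\end{proof}

Write $R(F)\subseteq H^0(\Gamma,F)$ for the image of $H^0(X,F)$. Suppose that $B(-1)$ satisfies \eqref{Van} and that $s_1,\dots,s_n\in W_p$. By (ii), the kernel of $H^0(X,B)\to R(B)$ is contained in $W_p\cdot H^0(X,B(-1))$, and so
\begin{equation}\label{Fibre}
\cQ(p)=R(B)\,\big/\,W_p\cdot R(B(-1)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmA}]
We show that $X=\Val(E)$ and $B\cong\cQ|_X$. Fix $p\in\PP(V)$. The common zero scheme $Z\subseteq X$ of $W_p$ is the reduced point $p$ if $p\in X$, and is empty otherwise. In both cases $n$ general elements of $W_p$ cut out a finite scheme $\Gamma\supseteq Z$.

Lemma \ref{Slice} (i), applied to $F=B(-1)$, gives $R(B(-1))=H^0(\Gamma,B(-1))$. Multiplying by a linear form with no zero on $\Gamma$, we get $R(B)=H^0(\Gamma,B)$. Since $\Gamma$ is affine, \eqref{Fibre} becomes
\[
\cQ(p)=H^0(\Gamma,B)\,\big/\,W_p\cdot H^0(\Gamma,B(-1))=H^0(Z,B).
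\]
Hence $\Val(E)=X$, and the map $\cQ|_X\to B$ induced by evaluating sections is bijective on every fibre. By Nakayama's lemma it is surjective. It is then locally split, so its kernel has zero fibres and vanishes.
\end{proof}

\begin{remark}
The rank of $B$ played no role. If $A$ is ample and $V$ is only basepoint-free, the same computation applies with $Z$ the fibre over $p$ of the finite map $X\to\PP(V)$, and shows that $\Val(E)$ is the image of $X$. This covers the two variants mentioned in \cite{LS}.
\end{remark}

\section{Proof of Theorem \ref{ThmB}}

From now on $V=H^0(X,A)$ and $c=r-n\ge2$. Let $\Lambda\cong\PP^c$ be a linear subspace meeting $X$ transversely, in a set $\Gamma$ of $d=\deg X$ points. By Bertini's theorem, a general $\Lambda$ through any given point of $\PP(V)$ has this property, and we may choose the equations $s_1,\dots,s_n$ of $\Lambda$ so that the curve $C=X_{n-1}$ is smooth.

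For a line bundle $F$ on $X$, put $F'=\omega_X(n)\otimes F^*$. Since $\omega_C=\omega_X(n-1)|_C$, there is a perfect pairing
\[
H^0(\Gamma,F)\times H^0(\Gamma,F')\lra\CC,\qquad
\langle\alpha,\beta\rangle=\sum_{x\in\Gamma}\Res_x\frac{\alpha\beta}{s_n},
\]
the residues being taken on $C$. Note that it depends only on the product $\alpha\beta$.

\begin{lemma}\label{Residue}
If $F$ satisfies \eqref{Van}, then so does $F'$, and $R(F)$ is the annihilator of $R(F')$.
\end{lemma}

\begin{proof}
The first claim holds because $H^i(X,F'(-i))$ is dual to $H^{n-i}(X,F(i-n))$. By Lemma \ref{Slice} (i), the spaces $R(F)$ and $R(F')$ are therefore the images of $H^0(C,F)$ and $H^0(C,F')$. In particular $R(F)$ is the kernel of the coboundary map
\[
H^0(\Gamma,F)\lra H^1(C,F(-1))=H^0(C,F')^* .
\]
By the residue description of Serre duality on a curve, this map sends $\alpha$ to $\langle\alpha,\,\cdot\,\rangle$.
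\end{proof}

Kodaira vanishing shows that $\OO_X(-1)$ and $\OO_X$ satisfy \eqref{Van}, and that $\OO_X(1)$ does so under the hypotheses of Theorem \ref{ThmB} (ii). We have
\[
R(\OO_X(-1))=0,\qquad R(\OO_X)=\CC,\qquad R(\OO_X(1))=\Vb,
\]
where $\CC$ stands for the constant functions on $\Gamma$, and $\Vb$ is the image of $V$. Lemma \ref{Slice} (ii) for $F=\OO_X$ identifies $\Vb$ with $V/\langle s_1,\dots,s_n\rangle$, the space of linear forms on $\Lambda$. For $p\in\Lambda$, the image $\Wb_p\subseteq\Vb$ of $W_p$ is thus a hyperplane, of dimension $c$.

\begin{proposition}\label{Criterion}
In the two cases of Theorem \ref{ThmB}, a point $p\in\Lambda$ belongs to $\Val(E)$ if and only if, respectively,
\begin{itemize}
\item[$(i)$.] $\lambda\Wb_p\subseteq\CC$ for some non-zero $\lambda\in H^0(\Gamma,\OO_X(-1))$;
\item[$(ii)$.] $\lambda\Wb_p\subseteq\Vb$ for some non-constant function $\lambda:\Gamma\to\CC$.
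\end{itemize}
\end{proposition}

\begin{proof}
Take $F=\OO_X$ in (i) and $F=\OO_X(1)$ in (ii), so that $B(-1)=F'$ and $B=F(-1)'$. By Lemma \ref{Residue}, formula \eqref{Fibre} applies. So $\cQ(p)\ne0$ exactly when some $\lambda\in H^0(\Gamma,F(-1))$ annihilates $W_p\cdot R(B(-1))$ without annihilating $R(B)$. Since $\langle\lambda,w\beta\rangle=\langle\lambda w,\beta\rangle$, the same lemma turns these two conditions into $\lambda\Wb_p\subseteq R(F)$ and $\lambda\notin R(F(-1))$.
\end{proof}

In both cases $X\subseteq\Val(E)$: given $p\in X$, choose $\Lambda$ through $p$ and take $\lambda\neq0$ supported at $p$, so that $\lambda\Wb_p=0$.

\begin{proof}[Proof of Theorem \ref{ThmB} (i)]
We claim that $\Val(E)=X$. Otherwise pick $p\in\Val(E)\setminus X$, a transverse $\Lambda$ through $p$, and $\lambda$ as in Proposition \ref{Criterion} (i). The forms in $\Wb_p$ have no common zero on $\Gamma$, so $\lambda w$ is a non-zero constant for some $w\in\Wb_p$. Then $\lambda$ vanishes nowhere, and multiplication by $\lambda$ embeds $\Wb_p$ in $\CC$. This contradicts $c\ge2$.
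\end{proof}

Condition (ii) of the Proposition makes sense for any finite set $\Gamma$ spanning $\PP^c$, with $\Vb$ the space of linear forms restricted to $\Gamma$. Denote by $T(\Gamma)\subseteq\PP^c$ the set of points $p$ that satisfy it. Recall that $\Gamma$ is in \emph{linear general position} if any $c+1$ or fewer of its points are independent. Through $c+3$ such points there passes a unique rational normal curve \cite[Theorem 1.18]{Harris}.

\begin{lemma}\label{Points}
Let $\Gamma\subseteq\PP^c$ consist of $d\ge c+3$ points in linear general position. If $\Gamma$ lies on a rational normal curve, then $T(\Gamma)$ is that curve. Otherwise $T(\Gamma)=\Gamma$.
\end{lemma}

\begin{proof}
Functions supported at one point show that $\Gamma\subseteq T(\Gamma)$. Suppose that $p\notin\Gamma$ lies on a rational normal curve through $\Gamma$, and choose a coordinate $t$ on the curve with $t(p)=\infty$. Then $\Vb$ and $\Wb_p$ become the polynomials in $t$ of degree $\le c$ and $\le c-1$, and $\lambda=t$ shows that $p\in T(\Gamma)$. By the uniqueness just recalled, it remains to prove that for any $p\in T(\Gamma)\setminus\Gamma$ the set $\Gamma\cup\{p\}$ lies on a rational normal curve. Write $\Wb=\Wb_p$, and fix a non-constant $\lambda$ with $\lambda\Wb\subseteq\Vb$.

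First, $\lambda-a:\Wb\to\Vb$ is injective for every $a\in\CC$. Indeed, say that $\lambda=a$ at $d_1$ points of $\Gamma$ and $\lambda\ne a$ at the other $d_2$. Forms in the image vanish at the first $d_1$ points, and forms in the kernel vanish at the other $d_2$. The image is non-zero, because $d_2>0$ and $p\notin\Gamma$. If the kernel were non-zero too, general position would give
\begin{equation}\label{Count}
c=\dim\Wb\ \le\ (c+1-d_1)+(c+1-d_2)=2c+2-d,
\end{equation}
contrary to $d\ge c+3$.

Next, there is a non-zero $w$ such that $w,\lambda w,\dots,\lambda^{c-1}w$ all lie in $\Wb$. For once $\lambda^{k-1}w\in\Wb$, we have $\lambda^kw\in\Vb$, and requiring $\lambda^kw\in\Wb$ is one linear condition. Thus we are imposing $c-1$ conditions on the $c$-dimensional space $\Wb$.

The elements $w,\lambda w,\dots,\lambda^cw$ of $\Vb$ are independent. If not, take a non-zero polynomial $f$ of least degree with $f(\lambda)w=0$. Then $1\le\deg f\le c$, and we can write $f(t)=(t-a)g(t)$. Now $g(\lambda)w$ is a non-zero element of $\Wb$ killed by $\lambda-a$, which is impossible.

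These elements are therefore coordinates on $\PP^c$, and the first $c$ of them span $\Wb$. In these coordinates each $x\in\Gamma$ is $[1:\lambda(x):\dots:\lambda(x)^c]$, and $p=[0:\dots:0:1]$. All of these points lie on the standard rational normal curve.
\end{proof}

The general position theorem states that a general linear space of codimension $n$ meets an irreducible non-degenerate complex $n$-fold in a set in linear general position. (See \cite[Chapter III, \S1]{ACGH} for curves; Bertini's theorem reduces the general case to this one.)

\begin{proof}[Proof of Theorem \ref{ThmB} (ii)]
Let $Y\supseteq X$ be the union of the irreducible components $Y_i$ of $\Val(E)$ of dimension at least $n$, and take $\Lambda$ general. Then $\Lambda$ misses the other components, so Proposition \ref{Criterion} gives
\[
Y\cap\Lambda=T(\Gamma).
\]
Moreover $Y_i\cap\Lambda$ has pure dimension $\dim Y_i-n$ and degree $\deg Y_i$, and none of its components lies in another $Y_j$. As $\Gamma$ is in linear general position, Lemma \ref{Points} leaves two possibilities.

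If $Y\cap\Lambda=\Gamma=X\cap\Lambda$, then $Y=X$. So $X$ is the unique component of $\Val(E)$ of largest dimension, and $E$ determines it.

If $Y\cap\Lambda$ is a rational normal curve, then $Y$ is irreducible of dimension $n+1$ and degree $c$. It has codimension $c-1$, and it is non-degenerate because it contains $X$. So $X$ lies on an $(n+1)$-fold of minimal degree.
\end{proof}

\begin{remark}
The proof in \cite{LS} also shows that, outside the exceptional case of (ii), $\Val(E)$ has no components besides $X$. The Theorem does not require this, but it follows by the same method. We know that $\dim\Val(E)=n$. Suppose that $p\in\Val(E)\setminus X$, and take $\Lambda$ general through $p$, so that $T(\Gamma)=\Val(E)\cap\Lambda$ is finite. Let $\Wb=\Wb_p$, and let $\lambda$ be non-constant with $\lambda\Wb\subseteq\Vb$.

For $a\notin\lambda(\Gamma)$, the hyperplane $(\lambda-a)\Wb\subseteq\Vb$ defines a point of $T(\Gamma)$, as the function $(\lambda-a)^{-1}$ shows. Hence $(\lambda-a)\Wb=(\lambda-b)\Wb$ for some $a\ne b$. This hyperplane contains $(a-b)\Wb$, so it equals $\Wb$, and $\lambda\Wb\subseteq\Wb$. Let $X'\subseteq\PP^{r-1}$ and $\Gamma'\subseteq\PP^{c-1}$ be the projections of $X$ and $\Gamma$ from $p$. Then $\lambda=(\lambda w)/w$ descends to $\Gamma'$, which is a general linear section of $X'$. For $a\in\lambda(\Gamma')$, the endomorphism $\lambda-a$ of $\Wb$ is neither zero nor surjective. The count \eqref{Count}, made in $\PP^{c-1}$, now reads $c\le 2c-\deg X'$. So the cone over $X'$ with vertex $p$ is an $(n+1)$-fold of minimal degree containing $X$, a contradiction.
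\end{remark}

\appendix
\section{The theorem of Dolgachev--Kapranov}

Let $\Gamma\subseteq\PP(V)=\PP^r$, with $r\ge2$, be a set of $d$ points in linear general position that does not lie on a rational normal curve; in particular $d>r+3$. Represent the points by $f_1,\dots,f_d\in V^*$, and use these to embed $V$ in the algebra $\CC^d$ of functions on $\Gamma$. By \cite[Theorem 3.5]{DK} (see also \cite[\S4]{Dolgachev}), the bundle $E$ of $1$-forms on $|V|$ with logarithmic poles along the hyperplanes $\{f_i=0\}$ is the Steiner bundle of coordinatewise multiplication
\[
V^{\perp}\otimes V\lra(1,\dots,1)^{\perp},
\]
where annihilators are taken for the standard pairing on $\CC^d$. A function $\lambda$ annihilates $W_p\cdot V^\perp$ if and only if $\lambda W_p\subseteq V$, and it annihilates $(1,\dots,1)^\perp$ if and only if it is constant. Thus $\Val(E)=T(\Gamma)$, which equals $\Gamma$ by Lemma \ref{Points}. So $E$ determines $\Gamma$.

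\end{document}
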